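\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\hg}{\tfrac{\gamma}{2}}
\newcommand{\hc}{|\hat h_{\rm crit}|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Finite size identities in perturbed minimal models\\
with arbitrary boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\phi_{1,3}$-perturbed minimal models on a strip with both
boundaries perturbed, in the light-cone lattice regularisation. For all values
of the two boundary fields, the cylinder partition function is shown to be an
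alternating sum of partition functions of the Dirichlet sine-Gordon lattice
model coupled to one boundary spin. The off-critical identity of Dorey et al.,
which holds in the Lee-Yang model on a single curve of couplings, is recovered
where this spin decouples. As an application we find, for every
${\cal M}_{p,q}$ with $2\le p<q/2$ and two $(1,2)$ boundaries, the exact set of
boundary fields for which the entire lattice spectrum is real at all sizes.

\medskip\noindent
{\bf Keywords:} Finite size effects, Integrable models, Boundary field theory.
\end{abstract}

\section{Introduction}

Integrable field theories on a strip allow the competition between bulk and
boundary perturbations to be followed exactly. When the theory is non-unitary,
it is not even clear in advance for which couplings the spectrum is real. Exact
relations between different boundary problems give a way to decide this.

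The standard example is the scaling Lee-Yang model, the massive perturbation of
${\cal M}_{2,5}$. It has one particle, of mass $M$. Its integrable boundary
conditions are $\One$ and a family $\Phi(h)$, with the boundary field
parametrised as \cite{DPoTW,DRTW}
\begin{equation}
h(b)=\hc\,M^{6/5}\cos\tfrac{\pi(b+3)}{5}\,.
\label{hb}
\end{equation}
Dorey, Pillin, Pocklington, Runkel, Tateo and Watts \cite{source,DPTW} used an
identification of boundary state overlaps with $Y$-functions to obtain the
cylinder identity
\begin{equation}
Z_{\Phi(h(-b)),\Phi(h(b))}=Z_{\One,\One}+Z_{\One,\Phi(h(2-b))}\,.
\label{old}
\end{equation}
It holds on an ellipse in the plane of the two boundary fields $(h_l,h_r)$. From
the crossing of the two lowest levels on this ellipse they conjectured, and
tested numerically, the region in which the vacuum is stable.

Relations of this type are now understood through the fusion of perturbed
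defects, whose T-system \cite{BLZ} has been derived for general minimal models,
also off criticality \cite{Runkel}; see \cite{HJL,AKRW} for recent work. Fusion
requires the two couplings to be tuned against each other. It therefore gives
identities only on special curves.

In this note we remove the tuning. The main result, equations (\ref{main}) and
(\ref{gk}), holds for every ${\cal M}_{p,q}$, every pair of boundary conditions
of type $(1,\sigma)$, and all $(h_l,h_r)$. It expresses the partition function
through a model with Dirichlet boundaries and a boundary spin. In the Lee-Yang
case the coupling $g$ of the spin satisfies
\[
g^2\propto h_r-h(-b_l)\,.
\]
At $g=0$ we recover (\ref{old}). For real $b_l$ and $g^2\ge0$ the new model is
Hermitian, and so all levels of the original one are real. We then prove that
the resulting domain of reality cannot be enlarged.

The closest precedents concern homogeneous spin chains. Nichols, Rittenberg and
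de Gier \cite{NRG} showed that a Temperley-Lieb Hamiltonian with one boundary
term is isospectral to an XXZ chain with diagonal fields. Chernyak et al.\
\cite{CGS} realised such boundary terms with Verma modules. Morin-Duchesne et
al.\ \cite{MRRS} proved the reality of the spectrum of $-\sum_je_j$ by mapping it
to a Hermitian chain with one site fewer. We borrow the idea of trading a site
for two boundary fields. These works have no bulk mass, and do not determine a
domain of reality for two perturbed boundaries of a minimal model.

All results in sections 3--5 are proved at finite lattice size. That the lattice
model has the perturbed conformal field theory as its scaling limit is the usual
assumption of the light-cone approach, and is not proved here. Section 6 tests
the outcome against exact continuum data.

\section{The perturbed CFT on the lattice}

Let $p<q$ be coprime, $\gamma=\pi p/q$ and $[k]=\sin k\gamma/\sin\gamma$. The
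Verma module $W_\sigma$ has basis $\ket k$, $k\ge0$, with
\[
H\ket k=(\sigma-1-2k)\ket k,\qquad S^-\ket k=\ket{k+1},\qquad
S^+\ket k=[k][\sigma-k]\ket{k-1}.
\]
If $\sigma$ is a positive integer, the vectors with $k\ge\sigma$ span a copy of
$W_{-\sigma}$, and the quotient $V_\sigma$ has dimension $\sigma$. Inside any
trace at fixed total weight we may therefore write
\begin{equation}
V_\sigma=W_\sigma-W_{-\sigma}\,.
\label{res}
\end{equation}

A site is such a module together with an inhomogeneity $\xi$. We set
$z=\cos2\xi$ for each site, and $x=\cos2u$ for the spectral parameter.
Sklyanin's transfer matrix \cite{Skl} for $n$ sites is
$t(u)={\rm tr}\,K'(u+\hg)U(u)$, where
\begin{gather}
U(u)=\cL_n(u-\xi_n)\cdots\cL_1(u-\xi_1)\,K(u-\hg)\,
\cL_1(u+\xi_1)\cdots\cL_n(u+\xi_n),\label{U}\\
\cL(u)=\begin{pmatrix}\sin(u+\hg H)&S^-\sin\gamma\\
S^+\sin\gamma&\sin(u-\hg H)\end{pmatrix},\qquad
K(u)=\begin{pmatrix}\kappa(u)&0\\0&\kappa(-u)\end{pmatrix},\nonumber
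\end{gather}
and $K'$ is built in the same way from $\kappa'$. Both $\kappa$ and $\kappa'$ are
linear combinations of $e^{\pm iu}$, and so obey
\begin{equation}
\kappa(u)\sin(u+v)+\kappa(-u)\sin(u-v)=\kappa(v)\sin2u\,.
\label{interp}
\end{equation}
The $t(u)$ are polynomials in $x$. They commute with each other and with the
total weight $H=\sum_jH_j$.

A cylinder with $\ell\ge0$ double rows is described by
$X=t(u_1)\cdots t(u_\ell)$, with arbitrary $u_i$. For a chain $\cH$, the trace of
$X$ over the subspace $H=w$ will be needed for two kinds of ends:
\[
\begin{array}{lll}
I_w[\cH]&\text{for invariant ends,}&\kappa=e^{iu},\quad\kappa'=e^{-iu};\\[2pt]
D_w[\alpha,\alpha';\cH]&\text{for Dirichlet ends,}&
\kappa=\sin(\alpha+u),\quad\kappa'=\sin(\alpha'+u).
\end{array}
\]

With invariant ends and sites $V_2$, the operator $X$ is a Temperley-Lieb element
of loop weight $2\cos\gamma$, up to a diagonal gauge transformation \cite{KS}.
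Sites $V_\sigma$ with $\sigma<q$ are obtained by fusion. The same element acts in
the RSOS model with heights $1,\dots,q-1$ \cite{FB,BPO}. Its trace over the
height paths running from $1$ to $s$ is \cite{PS}
\begin{equation}
Z^{(s)}=\frac2q\sum_{j=1}^{q-1}\sin\frac{\pi j}{q}\,\sin\frac{\pi js}{q}\,
\Tr\big(e^{i\pi jH/q}X\big)
=\sum_{k\in\mathbb Z}\big(I_{2kq+s-1}-I_{2kq+s+1}\big).
\label{rsos}
\end{equation}
(A twist $e^{i\chi H}$ gives weight $2\cos\chi$ to each loop winding round the
cylinder, and the sum over $j$ diagonalises the adjacency matrix of the heights.)
Here $1\le s\le q-1$, and $s-1$ has the parity of $\sum_j(\sigma_j-1)$.

The light-cone regularisation \cite{DDV,RS} has $N$ bulk sites $V_2$ with
$\xi_j=(-1)^ji\Theta$, $\Theta>0$. We write $z_0=\cosh2\Theta$. The scaling limit
is $N,\Theta\to\infty$, with the width $R$ fixed by
$MR\propto Ne^{-\pi\Theta/(\pi-\gamma)}$. With Dirichlet ends, the bulk sites
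regularise the sine-Gordon model at $\beta^2=8\pi p/q$ with Dirichlet conditions
\cite{LMSS,ABR}. With the restriction (\ref{rsos}) they regularise
${\cal M}_{p,q}+\phi_{1,3}$.

Two further sites $V_{\sigma_l}(\xi_l)$ and $V_{\sigma_r}(\xi_r)$ supply the
boundary conditions $(1,\sigma_l)$ and $(1,\sigma_r)$, perturbed by boundary
fields proportional to $z_l$ and $z_r$. The partition function (\ref{rsos}) of
this chain is denoted $Z^{(s)}_{(\sigma_l,\xi_l),(\sigma_r,\xi_r)}$. For the
Lee-Yang model $\gamma=2\pi/5$, the boundaries $\One$ and $\Phi$ have $\sigma=1$
and $2$, and
\begin{equation}
2\xi=\tfrac{\pi(b+3)}5\,,\qquad h=\hc M^{6/5}z\,,
\label{dict}
\end{equation}
as explained in section 6.

\section{The algebraic Bethe ansatz}

In this section all sites are Verma modules, and $\gamma\notin\pi\mathbb Z$,
$\sigma_j$, $\xi_j$, $\kappa$ and $\kappa'$ are arbitrary. We shall not need to
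solve any Bethe equations, or to know that their solutions are complete.

Let $(A,B)$ be the first row of $\cL_n(u-\xi_n)\cdots\cL_1(u-\xi_1)$. The
creation operator is
\begin{equation}
\cB(x)=\frac{U_{12}(u)}{\sin\gamma\,\sin(2u-\gamma)}
=(-1)^n\,\frac{\kappa(-u-\hg)B(u)A(-u)-\kappa(u-\hg)B(-u)A(u)}
{\sin\gamma\,\sin2u}\,.
\label{B}
\end{equation}
The second form follows from the usual exchange relation of $A$ with $B$ and from
(\ref{interp}). Its numerator is odd, $\pi$-periodic and of degree at most $2n$
in $e^{\pm iu}$. Hence $\cB$ is a polynomial in $x$ of degree at most $n-1$.

The $\cB$'s commute. Put $\Psi=\cB(x_1)\cdots\cB(x_m)\ket{0,\dots,0}$, with
$x_k=\cos2v_k$. Let $Q(u)=\prod_k(\cos 2u-x_k)$, and let $Q_k$ be the same
product without its $k$-th factor. Sklyanin's calculation \cite{Skl}, with the
unwanted terms kept, gives $t(u)\Psi=\tau_a(u)\Psi$, where
\begin{align}
\tau_a(u)\Psi={}&
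\frac{\sin(2u+\gamma)\,a(u)Q(u-\gamma)+\sin(2u-\gamma)\,a(-u)Q(u+\gamma)}
{\sin2u\;Q(u)}\;\Psi\nonumber\\
&+\sum_{k=1}^m\frac{2\sin\gamma\,(x^2-\cos^2\gamma)}{x-x_k}\;
\frac{a(v_k)Q_k(v_k-\gamma)-a(-v_k)Q_k(v_k+\gamma)}{\sin2v_k\;Q_k(v_k)}\;
\Psi\big|_{x_k\to x}\,.
\label{tau}
\end{align}
The operator $\tau_a$ acts on functions of $x_1,\dots,x_m$. The chain enters it
only through the function $a$, given by
\begin{equation}
a(u+\hg)=\kappa(u)\kappa'(u)\prod_{j=1}^n\sin(u+\alpha_j^+)\sin(u+\alpha_j^-),
\qquad \alpha_j^\pm=\tfrac12\sigma_j\gamma\pm\xi_j\,.
\label{a}
\end{equation}

Let $P(m,d)$ be the space of symmetric polynomials in $x_1,\dots,x_m$ of degree
at most $d$ in each variable. Call level $m$ the subspace of the chain whose
weight lies $2m$ below the highest. Pairing with $\Psi$ maps the dual of level
$m$ to $P(m,n-1)$, and carries the transpose of $t(u)$ to $\tau_a(u)$. Both
spaces have dimension $\binom{m+n-1}{m}$.

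The determinant of this map is holomorphic in the parameters, including at
$\gamma=0$. There (\ref{B}) reduces to
\[
\cB(x)=\sum_j\kappa(-\xi_j)\,S_j^-\prod_{i\ne j}\tfrac12(z_i-x)\,.
\]
If the $z_j$ are distinct and $\kappa(-\xi_j)\neq0$, choosing the $x_k$ among the
$z_j$ produces every basis vector of level $m$. The map is therefore an
isomorphism for generic parameters. It follows that $\tau_a$ preserves
$P(m,n-1)$, and that
\begin{equation}
\Tr_{{\rm level}\ m}X=\Tr_{P(m,n-1)}\tau_a(u_1)\cdots\tau_a(u_\ell)\,.
\label{poly}
\end{equation}
Both statements extend to all parameters by continuity. In particular, the traces
do not depend on the order of the sites or on the signs of the $\xi_j$, and they
are symmetric in $\kappa$ and $\kappa'$. By (\ref{res}) the same is true for
sites $V_\sigma$.

Now let $\cH$ have $n$ sites. We compare $W_\sigma(\xi)\otimes\cH$, with
invariant ends, to $\cH$ with Dirichlet ends $\frac12\sigma\gamma\pm\xi$. By
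(\ref{a}) they have the same function $a$. They thus correspond to a single
operator $\tau_a$, acting on $P(m,n)$ and on its subspace $P(m,n-1)$
respectively.

Taking the coefficient of $x_m^n$ identifies the quotient of these two spaces
with $P(m-1,n)$. To find the induced action, let $x_m\to\infty$ in (\ref{tau}).
Since $a(\pm v_m)=O(x_m^{n+1})$, the term $k=m$ is $O(x_m^{n-1})$ and does not
contribute. In every other term, the factors containing $x_m$ in the ratios of
$Q$'s tend to $1$. So the induced action is $\tau_a$ in $m-1$ variables, which by
(\ref{poly}) describes level $m-1$ of the longer chain. In terms of weights,
\begin{equation}
(I_{w-1}-I_{w+1})\big[W_\sigma(\xi)\otimes\cH\big]
=D_{w-\sigma}\big[\tfrac12\sigma\gamma+\xi,\tfrac12\sigma\gamma-\xi;\cH\big].
\label{trade}
\end{equation}
By (\ref{res}), this remains true when the sites of $\cH$ are
finite-dimensional.

\section{The partition function identities}

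Let $\cH$ consist of sites $V_\sigma$ with $\sigma<q$. Reversing all spins,
including the auxiliary one, preserves $\cL$ and sends $\kappa(u)$ to
$\kappa(-u)$. Hence
\begin{equation}
D_w[\alpha,\alpha';\cH]=D_w[\alpha',\alpha;\cH]=D_{-w}[-\alpha,-\alpha';\cH]\,.
\label{flip}
\end{equation}
Apply (\ref{trade}) to both terms of $V_{\sigma_l}=W_{\sigma_l}-W_{-\sigma_l}$,
use (\ref{flip}) on the second, and insert the result in (\ref{rsos}). Taking
$\cH$ to be the right boundary site together with the bulk, we obtain
\begin{equation}
\boxed{\;Z^{(s)}_{(\sigma_l,\xi_l),(\sigma_r,\xi_r)}
=\sum_{k\in\mathbb Z}\big(D_{2kq+s-\sigma_l}-D_{2kq-s-\sigma_l}\big)
\big[\tfrac12\sigma_l\gamma+\xi_l,\tfrac12\sigma_l\gamma-\xi_l;\cH\big]\,.\;}
\label{main}
\end{equation}
The sum is finite. The identity holds for all $N$, $\Theta$, $u_1,\dots,u_\ell$,
and all complex $\xi_l$ and $\xi_r$. It has the shape of the Rocha-Caridi
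character formula, but with the bulk and both boundaries away from criticality.

The left boundary has become a pair of Dirichlet conditions. To see what has
happened to the right one, place its site next to $K$ in (\ref{U}) and form
$\KK=\cL(u-\xi)K(u-\hg)\cL(u+\xi)$. For any site $V_\sigma(\xi)$, with
$k_\pm=\kappa(\pm(u-\hg))$, multiplication and (\ref{interp}) give
\begin{equation}
\begin{aligned}
\KK_{11}&=\tfrac12k_+\big(z-\cos(2u+\gamma H)\big)+k_-\sin^2\!\gamma\;S^-S^+,\\
\KK_{22}&=\tfrac12k_-\big(z-\cos(2u-\gamma H)\big)+k_+\sin^2\!\gamma\;S^+S^-,\\
\KK_{12}\ket{k-1}&=\sin\gamma\,\sin(2u-\gamma)\,
\kappa\big((\sigma-2k)\hg-\xi\big)\,\ket k,\\
\KK_{21}\ket k&=\sin\gamma\,\sin(2u-\gamma)\,[k][\sigma-k]\,
\kappa\big((\sigma-2k)\hg+\xi\big)\,\ket{k-1}.
\end{aligned}
\label{KK}
\end{equation}
In a trace, each step $\ket{k-1}\to\ket k$ is matched by a step back, so only the
product of the last two coefficients matters. They have the same dependence on
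$u$. In (\ref{main}) we may therefore replace both by $g_k\sin(2u-\gamma)$, where
\begin{equation}
\boxed{\;g_k^2=\tfrac12\sin k\gamma\;\sin(\sigma_r-k)\gamma\;
\Big(z_r-\cos\big(2\xi_l+(\sigma_l+\sigma_r-2k)\gamma\big)\Big),
\quad 1\le k<\sigma_r\,.\;}
\label{gk}
\end{equation}
The right side of (\ref{main}) thus describes the Dirichlet model coupled to a
$\sigma_r$-state boundary spin, which exchanges weight with the bulk through the
Kondo-like couplings $g_k$. In the Lee-Yang model with two $\Phi$ boundaries
there is a single coupling,
\begin{equation}
g^2=\tfrac12\sin^2\tfrac{2\pi}5\;\frac{h_r-h(-b_l)}{\hc M^{6/5}}\,.
\end{equation}

When some $g_k$ vanishes, the states of the spin fall into two groups which do
not mix, and the partition function splits. To identify the pieces, suppose that
$2(\xi_r-\xi_l)=(\sigma_l+\sigma_r-2k)\gamma$ with
$1\le k<\min(\sigma_l,\sigma_r)$. Set
\[
y_{1,3}=\xi_r\pm\tfrac12\sigma_r\gamma\,,\qquad
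y_{2,4}=\xi_l\pm\tfrac12\sigma_l\gamma\,,
\]
so that $y_2-y_3=k\gamma$. For $i<j$ let $(ij)$ be the finite-dimensional site
with $\alpha^+=y_i$ and $\alpha^-=-y_j$. Its two Verma modules in (\ref{res})
differ by $y_i\leftrightarrow y_j$.

Let $\{ij\}$ denote $I_w$ for the bulk together with two Verma sites whose
$\alpha^+$ are $y_i,y_j$ and whose $-\alpha^-$ are the other two $y$'s. By
(\ref{poly}), it does not matter how the four numbers are paired. Then
\begin{align*}
I_w[(13)(24)]&=\{12\}-\{23\}-\{14\}+\{34\},\\
I_w[(12)(34)]&=\{13\}-\{23\}-\{14\}+\{24\},\\
I_w[(14)(23)]&=\{12\}-\{24\}-\{13\}+\{34\},
\end{align*}
and consequently
\begin{equation}
Z^{(s)}_{(24),(13)}=Z^{(s)}_{(34),(12)}+Z^{(s)}_{(23),(14)}\,.
\label{three}
\end{equation}
The boundary labels of the three terms are $(\sigma_l,\sigma_r)$,
$(\sigma_l-k,\sigma_r-k)$ and $(k,\sigma_l+\sigma_r-k)$. (If the last exceeds
$q-1$, that term is defined by the second sum in (\ref{rsos}).) These are the
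identities one expects from fusion.

One further consequence of (\ref{main}) is needed. Replace $(s,\sigma_l,\xi_l)$
by $(q-s,\,q-\sigma_l,\,\xi_l+\pi p/2)$. The Dirichlet parameters
$(\alpha,\alpha')$ become $(\pi p-\alpha',-\alpha)$, and each of the two sets of
weights changes sign. By (\ref{flip}),
\begin{equation}
Z^{(q-s)}_{(q-\sigma_l,\,\xi_l+\pi p/2),(\sigma_r,\xi_r)}
=(-1)^{p\ell}\,Z^{(s)}_{(\sigma_l,\xi_l),(\sigma_r,\xi_r)}\,.
\label{kac}
\end{equation}

We can now recover (\ref{old}). Take $\gamma=2\pi/5$, and $s=1$ or $4$ as parity
dictates. Equation (\ref{three}) with $\sigma_l=\sigma_r=2$ reads
\[
Z_{(2,\xi-\gamma/2),(2,\xi+\gamma/2)}
=Z_{(1,\xi-\gamma),(1,\xi+\gamma)}+Z_{(1,\xi),(3,\xi)}\,,
\]
and (\ref{kac}) turns $(3,\xi)$ into $(2,\xi)$. A site $V_1(\xi)$ only multiplies
$X$ by $f_\xi=\prod_i\sin(u_i-\xi)\sin(u_i+\xi)$, a factor which we omit in
defining the boundary $\One$. We normalise each $\Phi$ boundary by the factor
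\begin{equation}
\omega_\xi=\frac{f_\xi}{f_{\xi+\gamma}\,f_{\xi-\gamma}}\,.
\label{omega}
\end{equation}
Since $5\gamma/2=\pi$, we have
$\omega_{\xi+\gamma/2}\,\omega_{\xi-\gamma/2}=1/(f_{\xi+\gamma}f_{\xi-\gamma})$.
All scalar factors cancel, leaving
\[
Z_{\Phi(\xi-\gamma/2),\Phi(\xi+\gamma/2)}=Z_{\One,\One}+Z_{\One,\Phi(\xi)}\,.
\]
For $2\xi=\pi(5+b)/5$, the three boundary fields given by (\ref{dict}) are
$h(b)$, $h(-b)$ and $h(2-b)$. So (\ref{old}) holds exactly on every finite
lattice.

\section{The phase diagram}

The joint eigenvalues $\Lambda(u)$ of the RSOS transfer matrices are polynomials
in $x$. We say that the spectrum is \emph{real} if all of them have real
coefficients. Up to scalars, $t(\hg\pm i\Theta)$ are the light-cone evolution
operator and its inverse. For a real spectrum the ratio
$\Lambda(\hg+i\Theta)/\Lambda(\hg-i\Theta)$ is a phase, and so all energies are
real. From now on $z_l$ and $z_r$ are real, and we choose $\xi\in[0,\pi/2]$
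whenever $|z|\le1$.

Take $u$ real and $X=t(u)^\ell$. The sequences $\ell\mapsto\Lambda^\ell$ with
distinct $\Lambda$ are linearly independent. Thus (\ref{main}) shows that every
RSOS eigenvalue is an eigenvalue of the Dirichlet chain. In the same way,
(\ref{rsos}) shows that it is an eigenvalue of the invariant chain.

Assume that $(\sigma_l-1)\gamma$ and $(\sigma_r-1)\gamma$ are less than $\pi$.
The basis of each site can then be rescaled so that $S^+=(S^-)^\dagger$. For
imaginary $\xi$ this gives $\cL(u-\xi)^\dagger=\cL(u+\xi)$. Hence
$U={\cal T}\,\KK\,{\cal T}^\dagger$, where ${\cal T}$ is the product of the bulk
$\cL$'s. If $\xi_l$ is real and all $g_k^2\ge0$, then $\KK$ is Hermitian and $K'$
is real, so the Dirichlet $t(u)$ is Hermitian. This covers three cases.

First, if $|z_l|\le1\le z_r$, then $g_k^2\ge0$ at once. The same holds with $l$
and $r$ exchanged.

Second, let $|z_l|,|z_r|\le1$ and
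\begin{equation}
\xi_l+\xi_r+\tfrac12(\sigma_l+\sigma_r-2)\gamma\le\pi\,.
\label{cond}
\end{equation}
Label the boundaries so that $2\xi_r+\sigma_r\gamma\le2\xi_l+\sigma_l\gamma$. The
argument of the cosine in (\ref{gk}) then lies between $2\xi_r$ and
$2\pi-2\xi_r$ for every $k$, and again $g_k^2\ge0$.

Third, if $z_l,z_r\ge1$, both boundary sites have imaginary $\xi$ and can be
included in ${\cal T}$. Add a site $V_1(0)$, which multiplies $t$ by $\sin^2u$,
and let it play the part of the left boundary in the derivation of (\ref{main}).
Now $U={\cal T}K{\cal T}^\dagger$ with $K$ real.

We conclude that \emph{the spectrum is real, for all $N$, $\Theta$ and $s$, if
$z_l,z_r\ge-1$ and either $\max(z_l,z_r)\ge1$ or (\ref{cond}) holds.} For
$\sigma_l=\sigma_r=2$ this is the region
\begin{equation}
{\cal D}=\{z_l,z_r\ge-1\}\setminus
\{z_l,z_r\in[-1,1):\ \xi_l+\xi_r>\pi-\gamma\}\,.
\label{dom}
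\end{equation}

The rest of this section proves the converse. \emph{Let $2\le p<q/2$ and
$\sigma_l=\sigma_r=2$, and fix $s$. If $(z_l,z_r)\notin{\cal D}$, then for every
sufficiently large $N$ of the allowed parity there is a $\Theta$ at which the
spectrum is not real.} We work with invariant ends and $n=N+2$ sites $V_2$, and
use two exact formulae.

The first is the familiar inversion relation. On $V_2$ one has
$\cL(u+\hg)=\cR(u)$, the six-vertex matrix. It satisfies
$\cR(v)\cR(-v)=\sin(\gamma+v)\sin(\gamma-v)$ and $\cR(0)={\cal P}\sin\gamma$,
with ${\cal P}$ the permutation. Also
${\rm tr}\,K'(v+\gamma){\cal P}\cR(2v)=\sin(2v+2\gamma)K'(v)$, by (\ref{interp}).
Place site $l$ last in (\ref{U}). Let $U'$ be the matrix (\ref{U}) of the other
sites, with site $l$ as its auxiliary space, and put
$z_\pm=\cos(2\gamma\pm2\xi_l)$. Then
\begin{equation}
\begin{gathered}
t(\hg\pm\xi_l)=\sin\gamma\,\sin(2\gamma\pm2\xi_l)\,\cS_\pm\,,\qquad
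\cS_+\cS_-=\prod_{j\ne l}\tfrac14(z_j-z_+)(z_j-z_-)\,,\\
\cS_+=U'(\hg+\xi_l)K'(\xi_l)\,,\qquad \cS_-=K'(-\xi_l)U'(\hg-\xi_l)\,.
\end{gathered}
\label{inv}
\end{equation}
Reordering the sites changes no trace, and hence no joint eigenvalue. So for
every site $j$ we have $\Lambda(\hg+v)\Lambda(\hg-v)=\Delta(v)$ at $v=\xi_j$,
where
\begin{equation}
\Delta(v)=\prod_\pm\Big[\frac{\sin(2\gamma\pm2v)}{\sin(\gamma\pm2v)}
\prod_{i=1}^n\tfrac12\big(z_i-\cos(2\gamma\pm2v)\big)\Big].
\label{Delta}
\end{equation}

The second formula gives the mean eigenvalue. Trace (\ref{KK}) over its site with
the twist $e^{i\chi H}$. The result is again a diagonal matrix, whose entries are
obtained from $(k_+,k_-)$ by applying
\[
(z-x\cos\gamma)\cos\chi+\sin\gamma
\begin{pmatrix}i\sin\chi\sin2u&e^{-i\chi}\sin\gamma\\
e^{i\chi}\sin\gamma&-i\sin\chi\sin2u\end{pmatrix}.
\]
These matrices commute for different $z$, and have eigenvalues
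$(z-\zeta_\pm)\cos\chi$, with
\[
\zeta_\pm=x\cos\gamma\pm\delta\sin\gamma\,,\qquad
\delta^2=\sin^2\gamma+(x^2-\cos^2\gamma)\tan^2\chi\,.
\]
Removing the sites one at a time, we find
\begin{equation}
\Tr\big(e^{i\chi H}t(u)\big)=\cos^n\!\chi\,\sum_\pm C_\pm\prod_{j=1}^n(z_j-\zeta_\pm)\,,
\qquad C_\pm=\cos\gamma\mp\frac{x\sin\gamma}{\delta}\,.
\label{row}
\end{equation}
The $C_\pm$ are fixed by the cases $n=0$ and $n=1$, in which $t$ equals
$2\cos\gamma$ and $z\cos\gamma-x\cos2\gamma$.

In (\ref{rsos}) the terms $j=1$ and $j=q-1$ are equal. The others are at most of
order $(z_0\cos\frac{2\pi}q+{\rm const})^N$. Fix $\varrho$ with
$\cos\frac{2\pi}q/\cos\frac\pi q<\varrho<1$, and from now on let $\chi=\pi/q$.
For $z_0$ large and fixed, the average over all RSOS eigenvalues obeys
\begin{equation}
2^n\av{\Lambda(u)}=\sum_\pm C_\pm(z_l-\zeta_\pm)(z_r-\zeta_\pm)(z_0-\zeta_\pm)^N
+O\big((\varrho z_0)^N\big)
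\label{mean}
\end{equation}
as $N\to\infty$, uniformly near any complex $u$ at which $\delta\ne0$.
Non-unitarity enters through the inequality $\chi<\gamma<\pi/2$, which gives
\begin{equation}
\eta:=\sin^2\gamma-\cos^2\gamma\,\tan^2\chi>0\,,\qquad
\delta^2C_+C_-=-\eta\,(x^2-\cos^2\gamma)\,.
\label{eta}
\end{equation}
The complement of ${\cal D}$ consists of three parts.

\medskip\noindent
(i) \emph{$|z_l|,|z_r|\le1$ and $\xi_l+\xi_r>\pi-\gamma$, with
$(z_l,z_r)\ne(-1,-1)$.} We may assume $\xi_l<\pi/2$. Then
$\sin(2\gamma+2\xi_l)<0$ and $z_r<z_+\le z_-$. Put $u=\hg+\xi_l$. By (\ref{inv}),
no eigenvalue of $t(u)$ vanishes for any $z_0>1$.

Now place the bulk sites next to $K$ and let $\Theta\to\infty$. Their $\cL$'s
become diagonal, and $t/(z_0/2)^N$ tends to the transfer matrix of the two
boundary sites alone. For these,
\[
\cS_+=\cR(\xi_l-\xi_r)\,e^{i\xi_lH_l}\,\cR(\xi_l+\xi_r)\,e^{-i\xi_lH_l}.
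\]
At weights $\pm2$ this equals $\frac12(z_r-z_+)$. At weight $0$ it has trace
$z_r-z_l\cos2\gamma$ and determinant $\frac14(z_r-z_+)(z_r-z_-)$. Its eigenvalues
are therefore $\frac12(z_r-z_\pm)<0$, and the limiting eigenvalues of $t(u)$ are
positive. If the spectrum were real for all $\Theta$, continuity would give
$\av{\Lambda(u)}>0$ for all $\Theta$.

However, $x=\cos(2\xi_l+\gamma)<-\cos\gamma$. Taking $\delta>0$, we have
$\delta>\sin\gamma$, so $\zeta_-<-1$. Also $C_+>0$, so $C_-<0$ by (\ref{eta}).
The $\zeta_-$ term dominates (\ref{mean}), and $\av{\Lambda(u)}<0$ for large $N$.
This is a contradiction.

\medskip\noindent
(ii) \emph{$z_l<-1$, or likewise $z_r<-1$.} Write $2\xi_l=\pi+i\nu$ with
$\nu>0$. The points $u=\hg\pm\xi_l$ correspond to the conjugate values
$x=z_l\cos\gamma\pm i\sin\gamma\sinh\nu$, and $z_-=\bar z_+$. Take the upper
sign. If the spectrum is real, (\ref{inv}) fixes the modulus of every
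$\Lambda(u)$, and so
\begin{equation}
2^n\,|\av{\Lambda(u)}|\le{\rm const}\cdot|z_0-z_+|^N\,.
\label{bound}
\end{equation}
Since ${\rm Im}\,x^2<0$, we can choose
${\rm Re}\,\delta>0>{\rm Im}\,\delta$. Then ${\rm Im}\,\zeta_->0$, and $C_-\ne0$
by (\ref{eta}). The $\zeta_-$ term of (\ref{mean}) thus has a non-zero
coefficient. Moreover ${\rm Re}\,\zeta_-<{\rm Re}\,\zeta_+$ and
\[
{\rm Re}\,\zeta_-<z_l\cos^2\gamma<z_l\cos2\gamma={\rm Re}\,z_+\,.
\]
For large $z_0$, therefore, $|z_0-\zeta_-|$ exceeds both $|z_0-\zeta_+|$ and
$|z_0-z_+|$. The bound (\ref{bound}) then fails for large $N$.

\medskip\noindent
(iii) \emph{$z_l=z_r=-1$.} The difference
$\Lambda(\hg+v)\Lambda(\hg-v)-\Delta(v)$ is analytic in $\cos2v$ near $-1$, and
it vanishes at $z_l$ and $z_r$. Letting these two points approach $-1$ shows that
it has a double zero there. Put $2v=\pi+\epsilon$ and
$F(\epsilon)=\Lambda(\hg+v)/\sqrt{\Delta(v)}$, so that $x=-\cos(\gamma+\epsilon)$
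and
\[
F(\epsilon)F(-\epsilon)=1+O(\epsilon^4)\,.
\]
At $\epsilon=0$ we have $C_-=0$, $\zeta_-=-1$ and $\zeta_+=-\cos2\gamma$,
whatever the twist. Then (\ref{row}) gives $\av{F(0)}=1$ exactly, which forces
$F(0)=1$ for each eigenvalue. Hence
$F=1+F_1\epsilon+\frac12F_1^2\epsilon^2+\dots$, and the coefficient of
$\epsilon^2$ in $\log\big(\av{F(\epsilon)}\av{F(-\epsilon)}\big)$ is
$\av{F_1^2}-\av{F_1}^2$. For a real spectrum this is non-negative.

We can also compute it from (\ref{mean}). The $\zeta_-$ term is $O(\epsilon^3)$.
The Taylor coefficients of the error term are exponentially small relative to the
$\zeta_+$ term, by Cauchy's estimate. Expanding $\delta$ gives
\[
\zeta_+(\epsilon)+\zeta_+(-\epsilon)+2\cos2\gamma\cos\epsilon
=\frac{\eta\,\epsilon^2}{\cos^2\chi}+O(\epsilon^4)\,,
\]
and comparison with (\ref{Delta}) yields
\[
\av{F_1^2}-\av{F_1}^2=-N\Big(\frac{\eta}{z_0\cos^2\chi}+O(z_0^{-2})\Big)+O(1)\,.
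\]
This is negative for large $z_0$ and large $N$, which completes the proof.

\medskip
For the Lee-Yang model, ${\cal D}$ is the quadrant $h_l,h_r\ge-\hc M^{6/5}$ with
the corner $b_l+b_r>0$ removed, where $b_l,b_r\in[-3,2]$. This is the region
proposed in \cite{source,DPTW} for the stability of the vacuum. We see that no
level, however highly excited, becomes complex anywhere in it.

\section{The scaling Lee-Yang model}

The comparisons with continuum results made in this section are not used in the
proofs above. We first explain (\ref{dict}). Once normalised, the Lee-Yang
eigenvalues obey $Y(\theta+\frac{i\pi}3)Y(\theta-\frac{i\pi}3)=1+Y(\theta)$
\cite{BPO,BDP}, where in our conventions $u=\frac\pi2-\frac{3i\theta}5$. Each
site enters the normalisation through the one-row factor (\ref{omega}). In the
strip $|{\rm Im}\,\theta|<\pi/3$, this factor has the zeros and poles of
\[
S(\tfrac{i\pi}2-\theta+\vartheta)\,S(\tfrac{i\pi}2-\theta-\vartheta)\,,\qquad
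\vartheta=\tfrac{5i\xi}3\,,\qquad
S(\theta)=\frac{\sinh\theta+i\sin\frac\pi3}{\sinh\theta-i\sin\frac\pi3}\,.
\]
For $2\xi=\pi(b+3)/5$, this product is the factor which distinguishes
$\Phi(h(b))$ from $\One$ in the boundary thermodynamic Bethe ansatz \cite{DPoTW}.
For the $N$ bulk sites, the product of these factors tends to
$e^{2MR\cosh\theta}$, with $MR=2\sqrt3\,Ne^{-5\Theta/3}$.

Next take $(\Phi(h(b)),\One)$ boundary conditions, with $-3\le b\le1$. There is
no boundary spin. The lattice parameters fix the sine-Gordon field at the two
ends to be $\beta\varphi=\pi-2\alpha'$ and $\beta\varphi=2\alpha-\pi$
\cite{LMSS,ABR}. So (\ref{main}) predicts that the Lee-Yang ground state energy
equals that of the Dirichlet model with
\begin{equation}
\beta^2=\tfrac{16\pi}5\,,\qquad \beta\varphi(0)=\tfrac{\pi(b+4)}5\,,\qquad
\beta\varphi(R)=\tfrac{\pi(b+2)}5\,,
\label{sg}
\end{equation}
and first breather mass $M$. The Lee-Yang reflection factors were already known
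to arise from a single sine-Gordon boundary at complex parameters \cite{BPT}. In
(\ref{sg}) the parameters are real, and sit at opposite ends.

At large $R$, each Dirichlet boundary contributes the energy \cite{LMSS,BPT}
\[
-\frac M{\sqrt3}\Big(\cos\frac{5\beta\varphi}6+\frac{\sqrt3-3}4\Big).
\]
The sum for (\ref{sg}) is $M\big(\sin\frac{\pi b}6+\frac{\sqrt3-1}2\big)$, which
is the Lee-Yang value found in \cite{DPoTW}.

At small $R$, the Dirichlet energy starts as
$\frac\pi R\big(\frac1{40}-\frac1{24}\big)$. This equals
$\frac\pi R\big(-\frac15-\frac c{24}\big)$ with $c=-22/5$, as it should. The
potential $-2\mu\cos\beta\varphi$ gives the first-order correction
\[
-2\mu z\Big(\frac R\pi\Big)^{1/5}\int_{-\pi/2}^{\pi/2}
\frac{\cos(2y/5)\,dy}{(2\cos y)^{4/5}}
=-2\mu z\Big(\frac R\pi\Big)^{1/5}
\frac{\pi\,\Gamma(\frac15)}{\Gamma(\frac25)\Gamma(\frac45)}\,,
\]
with $z=\cos\frac{\pi(b+3)}5$. In the Lee-Yang model the corresponding term is
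$hC(R/\pi)^{1/5}$. The structure constant \cite{DPTW} and the mass-coupling
relation \cite{Zam} are
\[
C=-\Big(\frac2{1+\sqrt5}\,
\frac{\Gamma(\frac15)\Gamma(\frac65)}{\Gamma(\frac35)\Gamma(\frac45)}\Big)^{1/2},
\qquad
\mu=\frac{\Gamma(\frac25)}{\pi\Gamma(\frac35)}
\Big(\frac{\sqrt\pi\,\Gamma(\frac23)}{2\,\Gamma(\frac16)}\,M\Big)^{6/5}.
\]
Equating the two corrections reproduces (\ref{hb}), with
\[
\hc=\frac{\pi^{3/5}\,2^{4/5}\,5^{1/4}\sin\frac{2\pi}5}
{\big(\Gamma(\frac35)\Gamma(\frac45)\big)^{1/2}}
\Big(\frac{\Gamma(\frac23)}{\Gamma(\frac16)}\Big)^{6/5}.
\]
This is exactly the constant obtained by other means in \cite{DRTW}.

\section{Conclusions}

The identity (\ref{old}) is the decoupling limit of a relation which holds for
all boundary fields, and for all $\phi_{1,3}$-perturbed minimal models, on every
finite light-cone lattice. The sign of the squared coupling of the boundary spin
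explains why an arc of the ellipse bounds the stable region. For $2\le p<q/2$ and
two $(1,2)$ boundaries, (\ref{dom}) is the exact domain in which the whole
lattice spectrum is real.

The identities and the reality of the spectrum hold at every cut-off, and so are
inherited by the scaling limit. The converse is only a lattice statement. It
produces a non-real eigenvalue of the commuting transfer matrices, but does not
show that this state stays at finite energy and width as $N\to\infty$. For the
Lee-Yang vacuum, that behaviour is seen numerically in \cite{source,DPTW}. We
have also not decided whether (\ref{cond}) is sharp for higher $\sigma$.

\end{document}
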